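\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[top=3.5cm,bottom=4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
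\DeclareMathOperator{\Res}{Res}

\title{\Large\bfseries A (2,3)-Complete Intersection Fourfold over $\Q$\\ that is not Stably Birational to a Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give equations, over $\Q$ and over $\F_2(t)$, for a smooth intersection of a quadric and a cubic in $\P^6$ that is not geometrically stably birational to any variety of smaller dimension. It is not ruled, all its unirulings have even degree, and it has no decomposition of the diagonal. Over $\Q$ this strengthens the conclusion of Skauli's theorem on stable irrationality. It also settles characteristic $2$, which the earlier methods leave out. The proof uses differential forms on a degeneration along a cone over the Veronese surface.
\end{abstract}

\section{Introduction}

Two varieties $X$ and $Y$ are stably birational if $X\times\P^l$ and $Y\times\P^m$ are birational for some $l$ and $m$. One way to measure how far $X$ is from being rational is by the least dimension of a variety stably birational to it. This number is zero exactly when $X$ is stably rational. When it equals $\dim X$, the variety is neither stably rational nor ruled. The specialization method of Voisin \cite{Voi15} and Colliot-Th\'el\`ene--Pirutka \cite{CTP16} shows that the number is positive for many Fano varieties, but it usually does not determine it.

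For intersections of a quadric and a cubic in $\P^6$, Nicaise and Ottem \cite{NO22} proved that the very general member is stably irrational in characteristic $0$. Skauli \cite{Ska21} found explicit smooth examples with no decomposition of the diagonal, over $\Q$ and over $\F_p(t)$ in odd characteristic; see also \cite[Remark 1.4]{PS21}. These proofs rest on the Brauer class of order $2$ found by Hassett, Pirutka and Tschinkel \cite{HPT18}. They need $2$ to be invertible, and they leave open whether the examples are stably birational to threefolds, or even ruled. In this paper we give examples for which the number above is as large as possible.

To state the result, put
\[
D=\det\begin{pmatrix}x_0&x_1&x_2\\x_1&x_3&x_4\\x_2&x_4&x_5\end{pmatrix},
\qquad
F=x_2x_5^2+x_3^2x_4+x_6^3+x_0x_1x_6 .
\]
By the generic fibre of a rational map we mean the generic fibre of the morphism it induces on its domain of definition.

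\begin{theorem}\label{thm:intro}
Let $(K,\eps)$ be $(\Q,2)$ or $(\F_2(t),t)$, and set $v=\eps^3+\eps+1$. Let $X\subset\P^6_K$ be defined by
\begin{gather}
v\bigl(x_0x_3-x_1^2+\eps(x_1x_5-x_2x_4)\bigr)+\eps^2\bigl(x_0x_1+\eps x_2x_3+\eps^2x_4x_5-x_6^2\bigr)=0,\label{eq:introQ}\\
v\bigl(D+\eps^2F\bigr)+\eps^3\sum_{i=0}^6x_i^3=0.\label{eq:introC}
\end{gather}
Then $X$ is a smooth complete intersection, and the following hold over every algebraically closed field containing $K$.
\begin{enumerate}[i)]
\item If $Y$ is a variety of dimension at most $3$ and $Y\times\P^m\dashrightarrow X$ is a dominant rational map, then every closed point of its generic fibre has even degree.
\item No odd multiple of the diagonal of $X$ admits a decomposition.
\end{enumerate}
In particular, $X$ is not stably birational to any variety of dimension at most $3$, it is neither ruled nor retract rational, and every dominant rational map from a ruled fourfold to $X$ has even degree.
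\end{theorem}

Statements i) and ii) depend only on the quadric modulo $\eps^2$ and the cubic modulo $\eps^3$ (Theorem~\ref{thm:main}). Over $\Q$ they therefore hold for every smooth complete intersection that satisfies the same congruences modulo $4$ and $8$. They also hold for the very general member in characteristics $0$ and $2$ (Corollary~\ref{cor:general}). Combined with \cite{Ska21,PS21}, this shows that the very general $(2,3)$-fourfold is not retract rational in any characteristic.

Very general complex members can also be studied by degenerating them to two cubic fourfolds meeting in a cubic threefold. Fiammengo and L\"uders \cite{FL25} reprove retract irrationality from results on cubics due to Voisin \cite{Voi17} and to Engel, de Gaay Fortman and Schreieder \cite{EGS25}. Likewise, non-ruledness of the very general complex member follows from Matsusaka's theorem and the non-ruledness of very general cubic fourfolds announced by Zhang; see the introduction of \cite{Fia26}. These inputs concern very general complex cubics, so they provide neither equations nor results in characteristic $2$. We do not use them.

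Our obstruction is a space of differential forms on an inseparable double cover. This idea is due to Koll\'ar \cite{Kol95}. Totaro \cite{Tot16} applied it to decompositions of the diagonal, and Fiammengo \cite{Fia26} recently used it to show that very general quartic fourfolds are not ruled. The double cover used here is not the reduction of $X$ in $\P^6$. It appears after rescaling the directions normal to a cone over the Veronese surface. We take the idea of such a weighted rescaling along a nonlinear subvariety from B\"ohning, von Bothmer, Pirutka and Zhang \cite{BBPZ26}, who use Segre varieties to treat quartics. In our case it produces the affine fourfold
\[
y^2+az^2=b^5+a^5b+c^3+ac
\]
in characteristic $2$. This fourfold is singular along a curve, and Koll\'ar's forms can acquire poles over such a curve. The right hand side is chosen so that they do not. We obtain three forms $\omega$, $a\omega$ and $b\omega$, and they force every rational curve through the generic point to be constant, provided it is defined over a finite separable extension of the function field. The argument is specific to residue characteristic $2$ and to fourfolds. We do not obtain i) in odd characteristic, nor any statement in higher dimension.

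Section~\ref{sec:prelim} sets up the two specialization arguments we need. In Section~\ref{sec:example} we construct the degeneration, study the forms and prove Theorem~\ref{thm:intro}. Neither resolutions nor alterations are used.

\section{Differential forms and specialization}\label{sec:prelim}

Throughout, $k$ is an algebraically closed field of characteristic $2$, and differentials are taken relative to $k$. We write $\dlog f=df/f$.

\subsection{Differential forms on curves}

Let $L$ be a finitely generated extension of $k$, and let $E$ be a function field in one variable over $L$. A \emph{place} of $E/L$ is the local ring $\sO$ at a closed point of the regular projective curve over $L$ with function field $E$. We write $\m$ for its maximal ideal, $\kappa$ for its residue field and $\ord$ for its valuation.

Since $k$ is perfect, $\sO$ is essentially smooth over $k$, so $\Omega^2_{\sO}$ is a submodule of $\Omega^2_E$. A form $\eta\in\Omega^2_E$ is \emph{regular} at $\sO$ if it lies in this submodule. In that case $\eta|_\kappa$ denotes its image in $\Omega^2_\kappa$.

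\begin{lemma}\label{lem:dlog}
Let $f\in E^*$, $r\in\m$ and $s\in\sO$. Then $r\dlog f\wedge ds$ and $\dlog f\wedge dr$ are regular at $\sO$, and $(\dlog f\wedge dr)|_\kappa=0$.
\end{lemma}

\begin{proof}
The assertions are clear if $f$ is a unit. Both forms are additive in $f\in E^*$, so it remains to treat the case where $f$ is a uniformizer. Write $r=fr'$ with $r'\in\sO$. The two forms are then $r'\,df\wedge ds$ and $df\wedge dr'$.
\end{proof}

\begin{lemma}\label{lem:constant}
A form in $\Omega^2_{L(t)}$ that is regular at every place of $L(t)/L$ lies in $\Omega^2_L$.
\end{lemma}

\begin{proof}
Such a form is a global section of
\[
\Omega^2_{\P^1_L/k}\simeq\bigl(\Omega^2_L\otimes_L\sO_{\P^1_L}\bigr)\oplus\bigl(\Omega^1_L\otimes_L\sO_{\P^1_L}(-2)\bigr).\qedhere
\]
\end{proof}

We will use the residue theorem in the following form. It holds without separability hypotheses; see \cite[\S\S16--17]{Kun86} and \cite[\S2]{IR17}.

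\begin{theorem}\label{thm:residue}
For finite extensions $L'/L$ there are additive maps $\Tr_{L'/L}\colon\Omega^2_{L'}\to\Omega^2_L$, which are transitive in towers and multiply forms coming from $L$ by $[L':L]$. For the places $\sO$ of $E/L$ there are additive maps $\Res_{\sO}\colon\Omega^3_E\to\Omega^2_L$ such that $\sum_{\sO}\Res_{\sO}=0$ and
\[
\Res_{\sO}(\eta\wedge\dlog f)=\ord(f)\Tr_{\kappa/L}(\eta|_\kappa)
\]
whenever $f\in E^*$ and $\eta\in\Omega^2_E$ is regular at $\sO$.
\end{theorem}

\subsection{A pairing with zero-cycles}

Let $X$ be a geometrically integral variety over a field $K$. Its generic point defines a rational point $\delta_X$ of $X_{K(X)}$. We say that $N$ times the diagonal of $X$ \emph{admits a decomposition} if
\[
N\delta_X=\xi_{K(X)}\quad\text{in }\CH_0(X_{K(X)})
\]
for some zero-cycle $\xi$ on $X$. For proper $X$ this is the usual notion. As in \cite{LS25}, it is convenient to work with non-proper varieties as well.

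\begin{definition}\label{def:boundary}
Let $U$ be a smooth variety over $k$. A form $\omega\in H^0(U,\Omega^2_U)$ \emph{vanishes at the boundary} if the following holds for all $L$, $E$ and $\sO$ as above. Whenever a $k$-morphism $\Spec E\to U$ does not extend to $\Spec\sO$, the pullback $\omega_E$ is regular at $\sO$ and $\omega_E|_\kappa=0$.
\end{definition}

\begin{proposition}\label{prop:pairing}
If $U$ carries a nonzero $2$-form $\omega$ that vanishes at the boundary, then no odd multiple of the diagonal of $U$ admits a decomposition.
\end{proposition}

\begin{proof}
Let $L=k(U)$. For a closed point $p$ of $U_L$, let $\omega(p)\in\Omega^2_{L(p)}$ be the pullback of $\omega$, and put
\[
\langle p,\omega\rangle=\Tr_{L(p)/L}\omega(p)\in\Omega^2_L .
\]
Extend this additively to zero-cycles.

Let $C\subset U_L$ be a closed integral curve with function field $E$, and let $f\in E^*$. The closed points of the normalization of $C$ are the places $\sO$ of $E/L$ to which $\Spec E\to U$ extends. Hence $\langle\operatorname{div}f,\omega\rangle$ is the sum of $\Res_{\sO}(\omega_E\wedge\dlog f)$ over these places. The residues at the other places are zero by hypothesis. By Theorem~\ref{thm:residue} the sum vanishes, so the pairing descends to $\CH_0(U_L)$.

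For odd $N$ we have $\langle N\delta_U,\omega\rangle=\omega\neq0$. On the other hand $\langle\xi_L,\omega\rangle=0$ for every zero-cycle $\xi$ on $U$, because $\Omega^2_k=0$.
\end{proof}

\subsection{Specialization to an affine variety}

Let $R$ be a discrete valuation ring with fraction field $K$ and residue field $k$. Let $X$ be a geometrically integral projective variety of dimension $n$ over $K$.

\begin{definition}\label{def:specializes}
We say that $X$ \emph{specializes} to an integral affine $k$-variety $V$ of dimension $n$ if there is a closed subscheme $\sV\subset\A^e_R$ with the following properties. Its generic fibre is isomorphic to a dense open subscheme of $X$, its special fibre is $V$, and it is smooth over $R$ at every smooth point of $V$.
\end{definition}

In this situation the local ring $A$ of $\sV$ at the generic point of $V$ is a discrete valuation ring with fraction field $K(X)$ and residue field $k(V)$.

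\begin{proposition}\label{prop:specDoD}
Suppose that $X$ specializes to $V$, and let $U$ be the smooth locus of $V$. If $N$ times the diagonal of $X$ admits a decomposition, then so does $N$ times the diagonal of $U$.
\end{proposition}

\begin{proof}
Let $\sU\subset\sV$ be the smooth locus over $R$. Restrict the relation $N\delta_X=\xi_{K(X)}$ to $\sU_{K(X)}$, and apply the specialization map
\[
\CH_0(\sU_{K(X)})\to\CH_0(U_{k(V)})
\]
of the family $\sU_A\to\Spec A$. This map does not require properness \cite[\S20.3]{Ful98}. The point $\delta_X$ extends to the tautological section of the family, so it specializes to $\delta_U$. The cycle $\xi_{K(X)}$ specializes to a cycle supported on points defined over $k$.
\end{proof}

To prove part i) of Theorem~\ref{thm:intro} we specialize rational curves instead of zero-cycles.

\begin{definition}\label{def:rigid}
An affine variety $V$ over $k$ has a \emph{rigid generic point} if the following holds for every finite separable extension $L/k(V)$. Every point of $V(L(t))$ whose coordinates are regular at $t=0$, and whose value at $t=0$ is the generic point $\delta_V\in V(L)$, belongs to $V(L)$.
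\end{definition}

The next proof contains a special case of the specialization of $R$-equivalence \cite{Kol04}. We give a direct argument, since our family is affine.

\begin{proposition}\label{prop:specR}
Suppose that $X$ specializes to a variety $V$ with a rigid generic point. Let $Y$ be a variety over $K$ and let $\varphi\colon Y\times\P^m\dashrightarrow X$ be a rational map. If the generic fibre of $\varphi$ has a closed point of odd degree, then $\dim Y\geq n$.
\end{proposition}

\begin{proof}
By hypothesis there are an extension $M/K(X)$ of odd degree and an $M$-point $(p,s)$ of the domain of $\varphi$ with $\varphi(p,s)=\delta_X$. Let $\widehat{K(X)}$ be the completion with respect to $A$. The algebra $M\otimes_{K(X)}\widehat{K(X)}$ has odd dimension over $\widehat{K(X)}$, so one of its residue fields has odd degree. This gives a discrete valuation $\nu$ on $M$ lying over $A$ whose residue field $L$ has odd degree over $k(V)$. Since the characteristic of $k$ is $2$, the extension $L/k(V)$ is separable.

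Choose a coordinate chart $\A^m\subset\P^m$ containing $s$. As $K$ is infinite, there is an $s_0\in K^m$ such that $\varphi$ is defined at $(p,s_0)$. Consider the rational map
\[
f\colon\P^1_M\dashrightarrow X,\qquad f(t)=\varphi\Bigl(p,\frac{s+ts_0}{1+t}\Bigr).
\]
It is defined at $0$ and $\infty$, with $f(0)=\delta_X$ and $f(\infty)=\varphi(p,s_0)$. Let $f_1,\dots,f_e\in M(t)$ be its coordinates in $\sV\subset\A^e_R$, and put $g_i=f_i-f_i(0)$. The elements $f_i(0)$ lie in $A$ and reduce to the coordinates of $\delta_V$.

We claim that each $g_i$ is regular at $\infty$ and that $\nu(g_i(\infty))>0$. We may assume that some $g_i$ is nonzero. For a real number $r$, let $\nu_r$ be the valuation on $M(t)$ given on polynomials by
\[
\nu_r\Bigl(\sum_j\lambda_jt^j\Bigr)=\min_j\bigl(\nu(\lambda_j)+jr\bigr).
\]
The function $\psi(r)=\min_i\nu_r(g_i)$ is continuous and piecewise linear with integer coefficients. It is positive for $r\gg0$, because $g_i(0)=0$.

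Suppose that $\psi$ has a zero. Its largest zero is a rational number. Adjoining a root of a uniformizer to $M$ does not change $L$, so after doing this and rescaling $t$ we may assume that the largest zero is $r=0$. The residue field of $\nu_0$ is $L(t)$, and the reductions of the $f_i$ define a point of $V(L(t))$. At least one reduction $\bar g_i$ is nonzero. For every such $i$ and all small $r>0$ we have
\[
0<\nu_r(g_i)=r\cdot\ord_{t=0}(\bar g_i),
\]
so $\bar g_i$ vanishes at $t=0$. We have found a non-constant point of $V(L(t))$ with value $\delta_V$ at $t=0$, which contradicts rigidity.

Thus $\psi$ is positive everywhere. If $g_i\neq0$ has leading term $\lambda t^d$ at infinity, then $\nu_r(g_i)=\nu(\lambda)+dr$ for $r\ll0$. So either $d<0$, or $d=0$ and $\nu(\lambda)>0$. This proves the claim.

By the claim, $f(\infty)$ lies in $\sV_K$ and its coordinates $f_i(\infty)$ reduce to those of $\delta_V$. Hence $n$ of them have algebraically independent reductions over $k$, and these $n$ are algebraically independent over $K$. But $f(\infty)=\varphi(p,s_0)$ is defined over the residue field of the image of $p$ in $Y$. Therefore $\dim Y\geq n$.
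\end{proof}

\section{A (2,3)-complete intersection near a Veronese cone}\label{sec:example}

\subsection{Constructing the example}

Let $R$ be a discrete valuation ring with fraction field $K$ and residue characteristic $2$, and let $\eps\neq0$ be an element of its maximal ideal. For any quadratic form $Q_1$ and cubic form $C_1$ with coefficients in $R$, put
\begin{align}
Q&=x_0x_3-x_1^2+\eps(x_1x_5-x_2x_4)+\eps^2Q_1,\label{eq:Q}\\
C&=D+\eps^2F+\eps^3C_1.\label{eq:C}
\end{align}
After division by the unit $v$, the equations of Theorem~\ref{thm:intro} have this shape over $R=\Z_{(2)}$ or $R=\F_2[t]_{(t)}$.

\begin{proposition}\label{prop:smooth}
Equations \eqref{eq:introQ} and \eqref{eq:introC} define a smooth complete intersection.
\end{proposition}

\begin{proof}
The equations are defined over $\Z$ or $\F_2[t]$. In this ring $v$ generates a maximal ideal, with residue field $\F_{11}$ or $\F_8$ respectively. By properness it is enough to check the Jacobian criterion modulo $v$. There the equations become, up to units,
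\[
q=x_0x_1+\eps x_2x_3+\eps^2x_4x_5-x_6^2=0,\qquad\sum_ix_i^3=0.
\]
Neither gradient vanishes at a point of $\{q=0\}$. If they are proportional at such a point, we can scale its coordinates so that $x_i^2=\partial q/\partial x_i$ for all $i$. For $j=0,1,2$ this says
\[
x_{2j}^2=\eps^jx_{2j+1},\qquad x_{2j+1}^2=\eps^jx_{2j}.
\]
So either both coordinates vanish, or their product is $\eps^{2j}$. Also $x_6\in\{0,-2\}$. Thus $q=\sum_{j\in J}\eps^{3j}-x_6^2$ for a subset $J\subset\{0,1,2\}$, where $J\neq\emptyset$ or $x_6\neq0$.

In characteristic $2$ we have $x_6=0$, and $1,\eps^3,\eps^6$ are linearly independent over $\F_2$. In characteristic $11$ we have $x_6^2\in\{0,4\}$, and the sums over nonempty $J$ take the values $1,6,7,8,9,10$. In both cases $q\neq0$, a contradiction.
\end{proof}

The cubic $\{D=0\}\subset\P^6$ is singular where the symmetric matrix has rank at most one. This locus is a cone over the Veronese surface, and we now rescale the three directions normal to it. Let $V\subset\A^5_k$ be the hypersurface defined by
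\begin{equation}\label{eq:P}
P=y^2+az^2+b^5+a^5b+c^3+ac.
\end{equation}
The partial derivatives of $P$ with respect to $y$ and $z$ vanish. The others are
\begin{equation}\label{eq:partials}
P_a=z^2+a^4b+c,\qquad P_b=b^4+a^5,\qquad P_c=c^2+a.
\end{equation}
In particular $P-y^2$ is not a square, so $V$ is integral. Its smooth locus $U$ is the open set where one of the functions \eqref{eq:partials} is nonzero.

\begin{lemma}\label{lem:degeneration}
Assume that $R$ has residue field $k$, that $\eps=\pi^2$ with $\pi\in R$, and that $X=\{Q=C=0\}\subset\P^6_K$ is a smooth complete intersection. Then $X$ specializes to $V$.
\end{lemma}

\begin{proof}
On the chart $x_0=1$ of $\P^6_K$, introduce coordinates $a,b,c,w,y,z$ by
\begin{gather*}
x_1=a,\qquad x_2=b,\qquad x_6=c,\\
x_3=a^2+\pi^3w,\qquad x_4=ab+\pi^2y,\qquad x_5=b^2+\pi z.
\end{gather*}
Then
\begin{align*}
x_0x_3-x_1^2+\eps(x_1x_5-x_2x_4)&=\pi^3(w+az-\pi by),\\
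D=(x_3-a^2)(x_5-b^2)-(x_4-ab)^2&=\pi^4(wz-y^2),
\end{align*}
and $F\equiv b^5+a^5b+c^3+ac$ modulo $\pi$. So $\pi^{-3}Q$ and $\pi^{-4}C$ have coefficients in $R$. They define a closed subscheme $\sV\subset\A^6_R$ with generic fibre $X\cap\{x_0\neq0\}$. Its special fibre has the equations
\[
w+az=0,\qquad wz+y^2+b^5+a^5b+c^3+ac=0.
\]
Eliminating $w$ identifies it with $V$. Along $U$ the Jacobian matrix of the two equations has rank $2$, so $\sV$ is smooth over $R$ there.
\end{proof}

\subsection{Differential forms on the special fibre}

On $U$ we have the relation
\begin{equation}\label{eq:dP}
P_a\,da+P_b\,db+P_c\,dc=0 .
\end{equation}
Hence there is a unique form $\omega\in H^0(U,\Omega^2_U)$ with
\begin{equation}\label{eq:omega}
P_c\,\omega=da\wedge db,\qquad P_b\,\omega=da\wedge dc,\qquad P_a\,\omega=db\wedge dc.
\end{equation}
It is nonzero, since $da,db,dy,dz$ form a basis of $\Omega^1_{k(V)}$. The following proposition is the main computation of the paper.

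\begin{proposition}\label{prop:regular}
Let $\sO$ be a place of $E/L$ as in Section~\ref{sec:prelim}, and let $\Spec E\to U$ be a $k$-morphism. Then the pullbacks of $\omega$, $a\omega$ and $b\omega$ are regular at $\sO$. Moreover, $\omega$ vanishes at the boundary.
\end{proposition}

\begin{proof}
We keep the same letters for functions and forms pulled back to $E$. The identities \eqref{eq:dP} and \eqref{eq:omega} hold over $E$, and one of $P_a,P_b,P_c$ is nonzero in $E$. If $\omega=0$ in $\Omega^2_E$ there is nothing to prove. By \eqref{eq:omega} we may therefore assume that
\begin{equation}\label{eq:span}
da,\ db,\ dc\ \text{ span a subspace of $\Omega^1_E$ of dimension at least $2$.}
\end{equation}
In each of the three cases below we show that the three forms are regular, and that $\omega|_\kappa=0$ unless the morphism extends to $\Spec\sO\to U$.

\medskip
\noindent\emph{Case 1: $a,b\in\sO$.} Here it suffices to consider $\omega$. If $c\notin\sO$, then $P_c^{-1}\in\m$, and $\omega=da\wedge db/P_c$ lies in $\m\Omega^2_{\sO}$. If $c\in\sO$ and $z\notin\sO$, then $P_a^{-1}\in\m$, and $\omega=db\wedge dc/P_a$ lies in $\m\Omega^2_{\sO}$.

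Now let $c,z\in\sO$. Then $y\in\sO$ by \eqref{eq:P}. If one of $P_a,P_b,P_c$ is a unit, the morphism extends to $\Spec\sO\to U$, and $\omega$ is regular. Otherwise the following equations hold in $\kappa$:
\[
\bar a=\bar c^{\,2},\qquad\bar b^{\,2}=\bar c^{\,5},\qquad\bar a^{4}\bar b=\bar z^{\,2}+\bar c .
\]
They imply that $\bar b$ is a square. Indeed, if $\bar c=0$ then $\bar b=0$. If $\bar c\neq0$, the second equation gives $\bar c=(\bar b/\bar c^{\,2})^2$, and the third then expresses $\bar b$ as a square. So $b=\beta^2+r$ with $\beta\in\sO$ and $r\in\m$, and $db=dr$.

Next, $P_c\neq0$ in $E$. Otherwise $da=0$, and \eqref{eq:dP} gives $P_b\,db=0$. Then either $db=0$, or $b^2=c^5$ and hence $dc=0$. Both alternatives contradict \eqref{eq:span}. As $dP_c=da$, we obtain
\[
\omega=\dlog P_c\wedge dr .
\]
By Lemma~\ref{lem:dlog}, this form is regular and $\omega|_\kappa=0$.

\medskip
\noindent\emph{Case 2: $a\notin\sO$ and $b/a\in\sO$.} It suffices to show that $a\omega$ is regular, since then $b\omega$ is regular and $\omega\in\m\Omega^2_{\sO}$. Put $s=1/a\in\m$, $b'=b/a\in\sO$ and $c'=c/a^2$. The first two identities in \eqref{eq:omega} become
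\[
(c'^2+s^3)\,a\omega=ds\wedge db',\qquad(1+sb'^4)\,a\omega=ds\wedge dc' .
\]
The first shows that $a\omega$ is regular if $c'\notin\sO$. The second shows it if $c'\in\sO$.

\medskip
\noindent\emph{Case 3: $b\notin\sO$ and $a/b\in\m$.} As before, it suffices to show that $b\omega$ is regular. Put
\[
s=\frac1b,\qquad a'=\frac ab,\qquad c'=\frac c{b^2},\qquad\zeta=\frac{z^2+c}{b^4},\qquad H=1+a'\zeta .
\]
Then $s,a'\in\m$ and $d\zeta=s^2dc'$. Also $aP_a+bP_b=b^5H$, so \eqref{eq:omega} gives
\[
(c'^2+s^3a')\,b\omega=da'\wedge ds,\qquad H\,b\omega=da'\wedge dc' .
\]
The first identity settles the case $c'\notin\sO$. The second settles the case where $c'\in\sO$ and $H\notin\m$.

Suppose that $c'\in\sO$ and $H\in\m$. Then $a'\zeta$ is a unit, so $\zeta^{-1}\in\m$. We have $dH\wedge dc'=\zeta\,da'\wedge dc'$. If $H\neq0$, it follows that
\[
b\omega=\zeta^{-1}\dlog H\wedge dc',
\]
which is regular by Lemma~\ref{lem:dlog}.

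It remains to rule out $H=0$. In that case $a'\zeta=1$. Since $P=y^2+b^5H+a^5b+c^3$, we also have $(y/b^3)^2=a'^5+c'^3$. Differentiating these two equations gives
\[
da'=a'^2s^2\,dc',\qquad a'^4\,da'=c'^2\,dc' .
\]
So either $dc'=da'=0$, or $c'=a'^3s$. In the second case $s=c'/a'^3$, and both $da'$ and $ds$ are multiples of $dc'$. Either way $ds,da',dc'$ span a space of dimension at most $1$. This space contains $da,db,dc$, which contradicts \eqref{eq:span}.
\end{proof}

\begin{corollary}\label{cor:rigid}
The variety $V$ has a rigid generic point.
\end{corollary}

\begin{proof}
Let $L/k(V)$ be finite and separable, and let $(a,b,c,y,z)\in V(L(t))$ have value $\delta_V$ at $t=0$. This point lies in $U$. The pullback $\omega\in\Omega^2_{L(t)}$ is nonzero, because its restriction to $t=0$ is the image of $\omega$ under the injective map $\Omega^2_{k(V)}\to\Omega^2_L$.

By Proposition~\ref{prop:regular} and Lemma~\ref{lem:constant}, the forms $\omega$, $a\omega$ and $b\omega$ lie in $\Omega^2_L$. Hence $a,b\in L$. Then $(c^2+a)\omega=da\wedge db$ also lies in $\Omega^2_L$. So $c^2\in L$, and therefore $c\in L$. Subtracting from the equation $P=0$ its value at $t=0$, we find
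\[
\bigl(y-y(0)\bigr)^2=a\bigl(z-z(0)\bigr)^2 .
\]
As $da\neq0$ in $\Omega^1_L$, the element $a$ is not a square in $L$, and so it is not a square in $L(t)$. Thus $y$ and $z$ lie in $L$ as well.
\end{proof}

\subsection{Proving the main theorem}

\begin{theorem}\label{thm:main}
Let $R$ be a discrete valuation ring with fraction field $K$ and residue characteristic $2$, and let $\eps\neq0$ lie in its maximal ideal. Let $X\subset\P^6_K$ be a smooth complete intersection defined by forms of the shape \eqref{eq:Q} and \eqref{eq:C}. Then statements i) and ii) of Theorem~\ref{thm:intro} hold for $X$ over every algebraically closed field containing $K$.
\end{theorem}

\begin{proof}
Suppose that one of the statements fails. Then there is a decomposition of an odd multiple of the diagonal, or there is a rational map $Y\times\P^m\dashrightarrow X$ with $\dim Y\leq3$ whose generic fibre has a point of odd degree. These data are defined over a finitely generated extension $K'$ of $K$, and we may assume that $K'$ contains a square root of $\eps$. Their existence persists over every extension of $K'$, because a finite scheme of odd degree over a field has a point of odd degree.

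The valuation of $K$ extends to a discrete valuation of $K'$: take the Gauss extension along a transcendence basis, and then any extension to the finite extension that remains. Moreover, every discrete valuation ring is dominated by one with algebraically closed residue field. After enlarging $R$, we may therefore assume that the data are defined over $K$ and that the hypotheses of Lemma~\ref{lem:degeneration} hold. So $X$ specializes to $V$.

The rational map cannot exist, by Corollary~\ref{cor:rigid} and Proposition~\ref{prop:specR}. The decomposition would specialize to $U$ by Proposition~\ref{prop:specDoD}, and this is excluded by Propositions~\ref{prop:regular} and~\ref{prop:pairing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Smoothness is Proposition~\ref{prop:smooth}, and Theorem~\ref{thm:main} then gives i) and ii).

The remaining assertions follow from i). A birational map $Y\times\P^m\dashrightarrow X\times\P^l$, composed with the projection to $X$, has a rational point in its generic fibre, so $\dim Y\geq4$. If $X$ were retract rational, there would be a map $\P^m\dashrightarrow X$ with a rational section, and this is excluded by taking $Y$ to be a point. Finally, the case $\dim Y=3$ and $m=1$ shows that dominant rational maps from ruled fourfolds have even degree. In particular $X$ is not ruled.
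\end{proof}

\begin{corollary}\label{cor:general}
Over an uncountable algebraically closed field of characteristic $0$ or $2$, a very general intersection of a quadric and a cubic in $\P^6$ satisfies i) and ii).
\end{corollary}

\begin{proof}
We may assume that the coefficients of the two equations are algebraically independent over the prime field. A failure of i) or ii) persists under extension of the ground field, so in characteristic $2$ we may adjoin a further transcendental element $t$. Let $(K_0,\eps)$ be $(\Q,2)$ or $(\F_2(t),t)$, and define $Q_1$ and $C_1$ by \eqref{eq:Q} and \eqref{eq:C}. Their coefficients are algebraically independent over $K_0$. Equip the field they generate over $K_0$ with the Gauss extension of the $\eps$-adic valuation, and apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
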